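\documentclass[11pt,leqno]{article}
\usepackage[hmargin=1.1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\epsilon}
\def\vbl{\mathrm{vbl}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}

\begin{document}

\title{\Large A Short Proof of the Deterministic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chandrasekaran, Goyal and Haeupler showed that the Moser--Tardos algorithm can be derandomized when the condition of the Lov\'asz Local Lemma holds with an $\eps$-slack in the exponent. We give a short, self-contained proof of their theorem. In place of witness trees or witness DAGs we use words generated by a one-line recursion. The same recursion encodes runs of the algorithm, lists the witnesses, and bounds both their number and their total probability through one telescoping sum. The proof covers the general asymmetric case and lowers the main factor in the running time from $M^{3+2/\eps}$ to $M^{2+2/\eps}$, where $M$ is their size parameter.
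\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) guarantees that a family of unlikely and sparsely dependent bad events can all be avoided. Moser and Tardos~\cite{MT} gave a randomized algorithm that finds an outcome avoiding them. Chandrasekaran, Goyal and Haeupler~\cite{CGH} made this algorithm deterministic under a slightly stronger hypothesis, with no restriction on the dependency degree. Our purpose is to prove their theorem more simply. We begin by recalling the LLL and the existing proofs.

\subsection{The Lov\'asz Local Lemma}

Let $\A$ be a finite set of events. Suppose that each $A\in\A$ is mutually independent of the events other than itself that lie outside a set $\Gamma(A)\subseteq\A\setminus\{A\}$. Given $x:\A\to(0,1)$, put
\[
x'(A):=x(A)\prod_{B\in\Gamma(A)}(1-x(B)).
\]

\begin{theorem}[\cite{EL,Spencer}]
If $\prob{A}\le x'(A)$ for all $A\in\A$, then with positive probability no event of $\A$ happens.
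\end{theorem}

For instance, a $k$-CNF formula is satisfiable if each clause shares variables with at most $2^k/e-1$ others. We will not use this theorem, or any other result cited below, in our proof.

\subsection{Previous work}

The first algorithm for the LLL is due to Beck~\cite{Beck}. Moser~\cite{Moser} and Moser and Tardos~\cite{MT} introduced the resampling algorithm and derandomized it for bounded dependency degree. They list the \emph{witness trees} that could certify a long run, and use conditional probabilities to fix a table of values that excludes all of them.

Chandrasekaran et al.~\cite{CGH} removed the degree bound by assuming $\prob{A}\le x'(A)^{1+\eps}$. They use partial witness trees, whose roots come from a binary splitting of the variables of an event, and they forbid the trees with weight between $\gamma$ and $2\gamma$ for a suitable $\gamma$. Their estimates rest on the Galton--Watson process of~\cite{MT}. Mishra and Tsintsilidas~\cite{MiTs} recently formalized this proof in bounded arithmetic, keeping the partial witnesses and replacing the branching process by a finite argument.

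The simplest earlier proof we know, and the closest to ours, is that of Harris~\cite{Harris}. It builds on the \emph{witness DAGs} of Haeupler and Harris~\cite{HH}, whose total weight is bounded by way of the stable set sequences of Kolipaka and Szegedy~\cite{KS}. Harris's theorem also covers Shearer's criterion, which we do not treat.

We keep the table method of~\cite{Moser,MT} and the weights and the window from $\gamma$ to $2\gamma$ of~\cite{CGH}. The two-case splitting in our Lemma~\ref{lem:range} is the one used for collectible DAGs in~\cite{HH,Harris}. What we change is the witness, and with it the counting and the enumeration. The change draws on familiar ideas. Removing the smallest available element of a partial order gives the lexicographic normal form of~\cite{AK} for the heaps of pieces of~\cite{Viennot}. Heaps and ordered words appear in the analyses of randomized resampling by Knuth~\cite{Knuth} and Kolmogorov~\cite{Kolmogorov}, and inductive bounds for stable set sequences appear in~\cite{KS,HV}.

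\medskip\noindent{\bfseries Organization.} Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:results} states the theorem, and Section~\ref{sec:tech} explains the idea. The whole proof is in Sections~\ref{sec:witness} and~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithmic Framework}

Let $\P$ be a set of $n$ independent random variables. Each takes at most $D$ values, all with positive probability. Let $\A$ be a set of $m$ events, where $A\in\A$ is determined by the variables in $\vbl(A)\subseteq\P$. Let $\Gamma(A)$ be the set of other events that share a variable with $A$, and put $\Gamma^+(A)=\Gamma(A)\cup\{A\}$. A {\bf good evaluation} is an assignment to $\P$ on which no event of $\A$ happens.

An event of probability less than $1$ that depends on no variable never happens and has no neighbors. We ignore such events, so $\vbl(A)\neq\emptyset$ throughout. As in~\cite{CGH}, arithmetic operations are counted at unit cost.

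\subsection{The Moser--Tardos Algorithm}

A {\bf table} $T$ contains a value $T(P,j)$ of $P$ for each $P\in\P$ and each $j\ge1$. In a {\bf random table} the entries are independent and $T(P,j)$ is distributed as $P$.

\medskip\noindent{\bfseries Algorithm 1: Resampling from a table $T$}
\begin{enumerate}
\item Set $t_P=1$ for all $P\in\P$.
\item While some event happens on the assignment $(T(P,t_P))_{P\in\P}$, choose any such event $A$ and increase $t_P$ by one for all $P\in\vbl(A)$.
\item Output $(T(P,t_P))_{P\in\P}$.
\end{enumerate}

If the algorithm stops, its output is a good evaluation. We call an iteration of the loop a {\bf step}. The event $A$ chosen in a step is its {\bf label}, and the step {\bf involves} the variables of $A$. The $j$-th step that involves $P$ {\bf reads} the entry $T(P,j)$. Thus the label of every step happens on the entries that the step reads.

\section{Results}\label{sec:results}

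The parameters are those of~\cite{CGH}, and logarithms are to base $2$. The {\bf weight} of an event is $w(A):=-\log x'(A)>0$. Put $w_{min}:=\min_A w(A)$ and
\[
M:=\max\left\{n,\ 4m,\ 4\sum_{A\in\A}\frac{|\vbl(A)|}{x'(A)}\cdot\frac{x(A)}{1-x(A)},\ \max_{A\in\A}\frac1{x'(A)}\right\},
\qquad \gamma:=\frac{\log M}{\eps}.
\]

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $x:\A\to(0,1)$ satisfy $\prob{A}\le x'(A)^{1+\eps}$ for all $A\in\A$. Suppose that the probability of any $A\in\A$, conditioned on any partial assignment to the variables, can be computed in time $t_C$. Then a good evaluation can be found deterministically in time
\[
O\left(t_C\cdot\frac{D\,M^{2+2/\eps}\log^2M}{\eps^2\,w_{min}^2}\right).
\]
\end{theorem}

This is the main theorem of~\cite{CGH} (Theorem~5 in the arXiv version), except that the bound there has $M^{3+2/\eps}$. For $k$-CNF formulas we obtain the following.

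\begin{corollary}\label{cor:cnf}
Fix $\eps\in(0,1)$. If each of the $m$ clauses of a $k$-CNF formula shares variables with at most $2^{k/(1+\eps)}/e-1$ others, then a satisfying assignment can be found deterministically in time $\tilde O(m^{2+2/\eps})$.
\end{corollary}

This is the bound announced in the abstract of~\cite{CGH}; the corollary proved there gives $\tilde O(m^{3+2/\eps})$. The parallel algorithm of~\cite{CGH} is a separate result with different assumptions, and we do not revisit it.

\section{Techniques}\label{sec:tech}

We need a short list of patterns such that a random table probably contains none of them, while every table with a long run contains one. Earlier proofs take the patterns to be trees or DAGs. They must then extract such a graph from a run, bound a sum over an infinite family of graphs, and design a procedure that generates the graphs on the list.

We instead picture the steps of a run as a pile, in which each step rests on the earlier steps that share a variable with it. We take the pile apart from above, always removing the exposed step with the smallest label, and write the labels down as a word. Suppose that all exposed labels lie in a set $S$ and that we remove $B$. Then the next letter is either a member of $S$ larger than $B$, or a member of $\Gamma^+(B)$ that has just been uncovered.

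Our witnesses are simply the words that obey this rule. They can be listed by appending one letter at a time, and a sum over them telescopes when it is split according to the first letter. The position of a letter in the word also determines which table entries it refers to. So no graph is ever built, and we need no variable splittings, branching processes or stable set sequences.

\section{The Witness Structure}\label{sec:witness}

\subsection{Definitions}

Fix a linear order on $\A$. For $B\in S\subseteq\A$, let $S_{>B}$ be the set of members of $S$ larger than $B$, and put
\[
S^B:=S_{>B}\cup\Gamma^+(B).
\]
Define sets $\W(S)$ of finite words over $\A$ by the recursion
\begin{equation}\label{eq:rec}
\W(S)=\{\text{empty word}\}\ \cup\ \{Bv\ :\ B\in S,\ v\in\W(S^B)\}.
\end{equation}
The weight $w(v)$ of a word is the sum of the weights of its letters. In a word $B_1\cdots B_r$, the letter $B_i$ {\bf reads} one entry $T(P,j)$ for each $P\in\vbl(B_i)$, where $j$ is the number of letters among $B_i,\dots,B_r$ that depend on $P$. The word is {\bf consistent} with $T$ if each letter happens on the entries it reads. Note that no entry is read by two letters of a word.

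A {\bf witness} is a word $v\in\W(\Gamma^+(A))$ together with the event $A$. It is {\bf short} if $w(v)<2\gamma$ and {\bf forbidden} if $\gamma\le w(v)<2\gamma$. A table is {\bf good} if no forbidden witness is consistent with it.

Now fix a run of Algorithm~1 on a table $T$. Partially order its steps by the transitive closure of the relation ``is earlier than and shares a variable with.'' A {\bf pile} is a finite downward-closed set $U$ of steps. Its {\bf tops} are its maximal elements, that is, the steps that share no variable with a later step of $U$. Removing a top from a pile leaves a pile. The weight $w(U)$ is the sum of the weights of the labels of its steps.

\subsection{Properties}

The first lemma turns a pile into a word.

\begin{lemma}\label{lem:peel}
If all tops of a pile $U$ have labels in $S$, then the labels of the steps of $U$ can be arranged into a word of $\W(S)$ that is consistent with $T$.
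\end{lemma}

\begin{proof}
We use induction on $|U|$; the empty pile gives the empty word. Steps with equal labels share a variable, so the tops of $U$ have distinct labels. Let $s$ be the top with the smallest label $B$. A top of $U\setminus\{s\}$ is either another top of $U$ or shares a variable with $s$, so its label lies in $S^B$. By induction, $U\setminus\{s\}$ gives a consistent word $v\in\W(S^B)$, and then $Bv\in\W(S)$.

The letters of $v$ read the same entries in $Bv$ as in $v$. For $P\in\vbl(B)$, the steps of $U$ that involve $P$ are exactly $s$ and all earlier steps of the run that involve $P$. Hence the first letter of $Bv$ reads the same entries as step $s$, and $B$ happens on them.
\end{proof}

The second lemma shows that the run on a good table is short.

\begin{lemma}\label{lem:range}
If $T$ is good, then every variable is involved in fewer than $\gamma/w_{min}$ steps.
\end{lemma}

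\begin{proof}
Call a pile \emph{local} if the labels of its tops lie in a single set $\Gamma^+(A)$. We show by induction on $|U|$ that every local pile has $w(U)<\gamma$. This is clear for the empty pile. For a nonempty one, we first check that $w(U)<2\gamma$.

Suppose $U$ has one top $s$, with label $B$. Every top of $U\setminus\{s\}$ shares a variable with $s$, so this smaller pile is local. Since $w(B)\le\log M\le\gamma$, we get $w(U)<2\gamma$.

Suppose $U$ has several tops. Divide them into two nonempty classes. The downward closures of the classes are smaller local piles with union $U$, so again $w(U)<2\gamma$.

By Lemma~\ref{lem:peel}, some witness of weight $w(U)$ is consistent with $T$. It is not forbidden, so $w(U)<\gamma$, which completes the induction.

Finally, the downward closure of the $j$-th step involving a variable is a local pile with at least $j$ steps. Therefore $j\,w_{min}<\gamma$.
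\end{proof}

\section{Deterministic Algorithm}\label{sec:alg}

Put $L:=2\gamma/w_{min}$, and note that $L\ge2$. A short witness has fewer than $L$ letters, so it reads only entries $T(P,j)$ with $j\le L$.

\medskip\noindent{\bfseries Algorithm 2: Deterministic algorithm}
\begin{enumerate}
\item List the short witnesses by following~\eqref{eq:rec}, and keep the forbidden ones.
\item Fix the entries $T(P,j)$ with $j\le L$ one at a time. Give each a value that minimizes $\Phi$, the expected number of consistent forbidden witnesses when the entries not yet fixed are random.
\item Run Algorithm~1 on $T$.
\end{enumerate}

The analysis needs one estimate. For $S\subseteq\A$ let $Z(S):=\prod_{B\in S}(1-x(B))^{-1}$. By the definition of $x'$,
\begin{equation}\label{eq:Z}
x'(B)\,Z(\Gamma^+(B))=\frac{x(B)}{1-x(B)}.
\end{equation}

\begin{lemma}\label{lem:sum}
For every $S\subseteq\A$ we have $\sum_{v\in\W(S)}2^{-w(v)}\le Z(S)$.
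\end{lemma}

\begin{proof}
We prove the bound for the words with at most $\ell$ letters, by induction on $\ell$ and for all $S$ at once. For $\ell=0$ it says $1\le Z(S)$. For $\ell>0$, the words that begin with $B\in S$ contribute at most
\[
x'(B)\,Z(S^B)\ \le\ x'(B)\,Z(\Gamma^+(B))\,Z(S_{>B})\ =\ \frac{x(B)}{1-x(B)}\,Z(S_{>B})\ =\ Z(S_{>B}\cup\{B\})-Z(S_{>B}).
\]
Summed over $B\in S$, the right side telescopes to $Z(S)-1$. The empty word contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sum}, equation~\eqref{eq:Z} and the definition of $M$,
\begin{equation}\label{eq:total}
\sum_{\text{witnesses }v}2^{-w(v)}\ \le\ \sum_{A\in\A}Z(\Gamma^+(A))\ \le\ \frac M4 .
\end{equation}

\paragraph{Listing the witnesses.}
Each short witness contributes more than $2^{-2\gamma}$ to~\eqref{eq:total}, so their number $N$ is at most $2^{2\gamma}M=M^{1+2/\eps}$. The neighborhoods and weights can be computed in time $O(m^2n)$. By~\eqref{eq:rec}, every prefix of a short witness is a short witness. We can therefore list them by depth-first search, starting for each $A$ from the empty word and the set $S=\Gamma^+(A)$. We append each $B\in S$ that keeps the weight below $2\gamma$, and continue with $S^B$ in place of $S$. This takes time $O(m)$ per witness, and a further $O(nL)$ to record which entries its letters read. The total is $O(M^{2+2/\eps}L)$.

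\paragraph{Finding a good table.}
The letters of a word read disjoint sets of entries. So a word $v=B_1\cdots B_r$ is consistent with a random table with probability $\prod_i\prob{B_i}\le2^{-(1+\eps)w(v)}$. Forbidden witnesses have weight at least $\gamma$, so by~\eqref{eq:total} we initially have
\[
\Phi\ \le\ 2^{-\eps\gamma}\cdot\frac M4\ =\ \frac14 .
\]
The value of $\Phi$ before an entry is fixed is an average of its possible values afterwards, so Algorithm~2 never increases $\Phi$. At the end $\Phi$ is the number of consistent forbidden witnesses, and hence it is $0$. Thus $T$ is good, whatever its entries with $j>L$ are.

At every stage, the contribution of a witness to $\Phi$ is a product of fewer than $L$ conditional probabilities, one for each letter. So $\Phi$ can be evaluated in time $O(NLt_C)$. We try at most $D$ values for each of at most $nL$ entries, which takes time $O(t_CDM^{2+2/\eps}L^2)$.

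\paragraph{Running the resampling algorithm.}
By Lemma~\ref{lem:range}, each variable is involved in fewer than $L/2$ steps. The pointers thus stay below $L/2+1\le L$, so only entries that we have fixed are used. The run stops with a good evaluation after at most $nL$ steps, each taking time $O(m(n+t_C))$.

The time to find the table dominates, and substituting $L=2\log M/(\eps w_{min})$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cnf}]
Let the variables be uniform bits, with one event for the violation of each clause. If $2^k>m$, keep only $\lfloor\log m\rfloor+1$ literals of each clause. The expected number of violated clauses is then less than $1$, and the method of conditional probabilities applies directly.

Otherwise $k\le\log m$. Let $d<m$ be the maximum dependency degree; the case $d=0$ is trivial. With $x(A)=1/(d+1)$ we have $x'(A)\ge1/(e(d+1))\ge2^{-k/(1+\eps)}$, so Theorem~\ref{thm:main} applies. Here $D=2$, $t_C=O(k)$ and $w_{min}\ge1$. Moreover $Z(\Gamma^+(A))\le(1+1/d)^{d+1}\le4$, so~\eqref{eq:Z} gives $M=O(km)=O(m\log m)$.
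\end{proof}

\section{Conclusion}

Once witnesses are written as words, the theorem of Chandrasekaran, Goyal and Haeupler follows from three short inductions and the method of conditional probabilities. The slack is used only to bound the initial value of $\Phi$, and it is what allows $\gamma$ to be logarithmic in $M$. Our argument does not address the question, raised in~\cite{CGH}, of whether the slack can be removed.

\end{document}
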